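\documentclass[onecolumn,11pt]{IEEEtran}
\usepackage{cite,amssymb,amsmath}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\tD}{\widetilde{\mathbf{D}}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\tT}{\widetilde{\mathbf{T}}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bw}{\mathbf{w}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\begin{document}

\title{A Short Proof of the Gaussian Approximation for the
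Mutual Information of Large Multi-Antenna Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hachem, Khorunzhiy, Loubaton, Najim and Pastur evaluated the mean mutual
information of a large Kronecker-correlated Rayleigh channel up to an error of
order $1/n$, and proved that the fluctuations are Gaussian with an explicit
variance. This paper gives a short, self-contained proof of both results under
the same assumptions. The mutual information is extended to a function of two
auxiliary real variables which satisfies two exact differential identities.
Along a straight line in these variables, a single use of Gronwall's lemma
controls the gradient and the Hessian of this function. The gradient gives the
mean and the Hessian gives the variance. No concentration inequality, complex
analysis or stability analysis of the fixed point equations is needed.
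\end{abstract}

\section{Introduction}

The rate that a wireless link with $n$ transmit and $N$ receive antennas can
support is governed by the mutual information
$I_n(\rho)=\log\det(\bI_N+\frac{\rho}{n}\mathbf{G}\mathbf{G}^*)$, where
$\mathbf{G}$ is the random channel matrix and $\rho$ measures the signal to
noise ratio. Its mean is the ergodic rate, and its distribution determines the
outage probability. Telatar \cite{Tel} and Foschini and Gans \cite{FG} found
that, for independent fading coefficients, the mean grows linearly with the size
of the arrays. The limit of $I_n(\rho)/n$ in the presence of antenna correlation
was obtained in \cite{CTKV,TLV}.

For the Kronecker correlation model, Moustakas, Simon and Sengupta \cite{MSS}
used the replica method to predict the mean to order $1/n$, together with the
variance. Hachem, Khorunzhiy, Loubaton, Najim and Pastur \cite{HKLNP} proved
these predictions and a Central Limit Theorem (CLT). They derive approximate
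fixed point equations for the resolvent by Gaussian integration by parts, and
bound the errors with the Poincar\'e--Nash inequality. They then prove that the
equations are stable, using Stieltjes representations and Montel's theorem. The
CLT further requires the asymptotics of traces containing two resolvents, and of
the covariance between a resolvent trace and $e^{\ii uI_n}$. Finally, the
variance is identified by differentiating the fixed point with respect to $\rho$.

Later work has mainly widened the model. Martingale methods cover non-Gaussian
entries with a variance profile \cite{HLN} and linear statistics of separable
covariance matrices \cite{BLP}. Recent papers allow general fourth moments with
non-diagonal correlations \cite{LLP,RHYC}, or treat the mean under general
Gaussian correlations \cite{ZTZXS}. These results reach further than
\cite{HKLNP}, but they still go through an asymptotic analysis of the resolvent
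and of its fixed point equations. Chatterjee's second order Poincar\'e
inequality \cite{Cha} is a quick route to asymptotic normality, but it leaves
the mean and the variance to be evaluated.

The purpose of this article is to prove the two theorems of \cite{HKLNP} by a
much shorter argument. We embed $I_n/n$ in a function $f(\bZ,a,b)$ of a matrix
$\bZ$ and two scalars. The Laplacian of $f$ in $\bZ$ is exactly
$\partial_af\,\partial_bf$, and the squared gradient of $nf$ in $\bZ$ is exactly
$\partial_a\partial_bf$. We then switch the channel on gradually, while $(a,b)$
moves to the origin along a straight line. On this path the gradient of $f$ in
$(a,b)$ is nearly constant, and its Hessian nearly solves a $2\times2$ Riccati
equation with an explicit solution. Both facts are contained in one linear
differential inequality, and each theorem follows from it in a few lines. None
of the intermediate results of \cite{HKLNP} is used.

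The ingredients have a history. The interpolation along a straight line, with a
remainder that is quadratic in the deviations of the order parameters, is
Guerra's method for spin glasses \cite{Gue}. The closest precedent for our
scheme is the work of Guerra and Toninelli \cite{GT}, who follow the
characteristic function of the free energy along such a line to prove a CLT at
high temperature; see also \cite{CN}. A differential equation for the
characteristic function is used in \cite{HKLNP} as well. In random matrix
theory, the method of characteristics goes back to Pastur \cite{Pas}. It has been
used, with Gronwall arguments in place of stability arguments, to obtain local
laws and CLTs \cite{HL,vSW}. Diffusion and Hamilton--Jacobi equations for
determinants with auxiliary variables appear in \cite{BGNTW,GNT,DHK}. In
particular, the two identities above combine into a weighted rectangular form of
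the diffusion equation of \cite{BGNTW}. The contribution here is the observation
that, for the Kronecker model, these ideas yield a closed system for the gradient
and the Hessian, with bounded coefficients at every $\rho$, and that this system
contains the whole of both theorems.

Section \ref{sec-results} fixes the notations and states the results. Section
\ref{sec-tools} contains the identities, the interpolation formula and the only
estimate that is needed. The mean is treated in Section \ref{sec-first} and the
CLT in Section \ref{sec-second}. Elementary facts about the fixed point are
proved in the appendix.

\section{Notations and Main Results}
\label{sec-results}

\subsection{The channel model}

In the Kronecker model,
$\mathbf{G}=\boldsymbol{\Psi}\mathbf{W}\widetilde{\boldsymbol{\Psi}}$, where the
outer factors are deterministic square matrices and the $N\times n$ matrix
$\mathbf{W}$ has independent $\mathcal{CN}(0,1)$ entries. The law of $\mathbf{W}$
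is unitarily invariant. After taking singular value decompositions of the outer
factors, we may therefore write
\[
I_n(\rho)=\log\det\Big(\bI_N+\frac{\rho}{n}\bY\bY^*\Big),
\qquad \bY=\bD^{1/2}\mathbf{X}\tD^{1/2},
\]
where $\mathbf{X}$ has independent $\mathcal{CN}(0,1)$ entries, and
$\bD=\diag(d_1,\dots,d_N)$ and $\tD=\diag(\tilde d_1,\dots,\tilde d_n)$ are
deterministic, nonnegative and may depend on $n$.

\subsection{Assumptions and notations}

We fix $\rho>0$, suppose that $N/n\to c\in(0,\infty)$, and put
$\bar c=\sup_n N/n$. The spectral norm is denoted by $\|\cdot\|$. The
assumptions are those of \cite{HKLNP}:
\begin{itemize}
\item[] \textbf{(A1)} There are constants $d_{\max}$ and $\tilde d_{\max}$ such
that $\|\bD\|\le d_{\max}$ and $\|\tD\|\le\tilde d_{\max}$ for all $n$.
\item[] \textbf{(A2)} $\inf_n\frac1n\tr\bD>0$ and $\inf_n\frac1n\tr\tD>0$.
\end{itemize}
The letter $K$ stands for constants, not always the same, which depend only on
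$\rho$, $\bar c$, $d_{\max}$ and $\tilde d_{\max}$.

The results are expressed through the system
\begin{equation}\label{eq-system}
\delta=\frac1n\tr\bD\bT,\quad \tilde\delta=\frac1n\tr\tD\tT,
\qquad\text{where}\quad
\bT=(\bI_N+\rho\tilde\delta\bD)^{-1},\quad \tT=(\bI_n+\rho\delta\tD)^{-1},
\end{equation}
and through $\gamma=\frac1n\tr\bD^2\bT^2$ and
$\tilde\gamma=\frac1n\tr\tD^2\tT^2$.

\begin{proposition}\label{prop-fixed}
The system \eqref{eq-system} has exactly one solution with
$\delta,\tilde\delta>0$. For this solution, with
$\kappa=\rho\, d_{\max}\tilde d_{\max}$,
\[
0<\gamma,\tilde\gamma\le K,\qquad
\rho^2\gamma\tilde\gamma\le\frac{\kappa}{1+\kappa}<1,\qquad
\inf_n\gamma\tilde\gamma>0 .
\]
\end{proposition}

The proof is in the appendix. Since $\rho$ is fixed, the four numbers
$\delta,\tilde\delta,\gamma,\tilde\gamma$ depend on $n$ only. In particular, they
do not vary with the interpolation parameter $t$ used below. We set
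\begin{align*}
V_n(\rho)&=\log\det(\bI_N+\rho\tilde\delta\bD)+\log\det(\bI_n+\rho\delta\tD)
-n\rho\delta\tilde\delta,\\
\sigma_n^2(\rho)&=-\log(1-\rho^2\gamma\tilde\gamma).
\end{align*}

\subsection{Statement of the main results}

The following are Theorems 1 and 2 of \cite{HKLNP}, with an error bound made
explicit in the second one.

\begin{theorem}\label{th-mean}
Under \textbf{(A1)} and \textbf{(A2)},
$\big|\EE I_n(\rho)-V_n(\rho)\big|\le K/n$.
\end{theorem}

\begin{theorem}\label{th-clt}
Under \textbf{(A1)} and \textbf{(A2)}, for every $u\in\RR$,
\begin{equation}\label{eq-char}
\Big|\EE e^{\ii u(I_n(\rho)-V_n(\rho))}-e^{-u^2\sigma_n^2(\rho)/2}\Big|
\le\frac{K(|u|+u^2)}{n},
\end{equation}
and $(I_n(\rho)-V_n(\rho))/\sigma_n(\rho)$ converges in distribution to
$\mathcal{N}(0,1)$.
\end{theorem}

\section{Mathematical Tools and the Main Estimate}
\label{sec-tools}

\subsection{Differentiation formulas}

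For $\bZ\in\CC^{N\times n}$ and $a,b\ge0$, define
\[
\bL=\begin{bmatrix}\bI_N+a\bD&\bZ\\-\bZ^*&\bI_n+b\tD\end{bmatrix},
\qquad f(\bZ,a,b)=\frac1n\log\det\bL,\qquad \bH=\bL^{-1}.
\]
If $\mathbf{A}$ and $\mathbf{B}$ are the two diagonal blocks, then
$\det\bL=\det\mathbf{B}\,\det(\mathbf{A}+\bZ\mathbf{B}^{-1}\bZ^*)>0$, so $f$ is
real and smooth. The off-diagonal part of $\bL$ is skew-Hermitian. Hence
$\mathrm{Re}\,(\mathbf{x}^*\bL\mathbf{x})\ge\mathbf{x}^*\mathbf{x}$ for every
vector $\mathbf{x}$, and
\begin{equation}\label{eq-H}
\|\bH\|\le1 .
\end{equation}

Subscripts $a$ and $b$ denote partial derivatives. For $Z_{ij}=x+\ii y$ we write
$\partial_{ij}=\frac12(\partial_x-\ii\partial_y)$ and
$\bar\partial_{ij}=\frac12(\partial_x+\ii\partial_y)$, and we put
\[
\Delta g=\frac1n\sum_{i=1}^N\sum_{j=1}^n d_i\tilde d_j\,
\bar\partial_{ij}\partial_{ij}g,
\qquad
\Gamma(g)=\frac1n\sum_{i=1}^N\sum_{j=1}^n d_i\tilde d_j\,|\partial_{ij}g|^2 .
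\]
The notation $\Gamma(g)$ is used only for real $g$, in which case
$\bar\partial_{ij}g$ is the complex conjugate of $\partial_{ij}g$.

\begin{lemma}\label{lem-diff}
The following hold for all $\bZ\in\CC^{N\times n}$ and $a,b\ge 0$.
\begin{enumerate}
\item The function $f$ satisfies the identities
\begin{equation}\label{eq-identities}
\Delta f=f_af_b,\qquad \Gamma(nf)=f_{ab}.
\end{equation}
\item The partial derivatives of $f$ in $(a,b)$ of orders $1$, $2$ and $3$ are
bounded by $K$. If $g$ is one of those of order $1$ or $2$, then
$\Gamma(g)\le K/n^2$.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
Let $\bP=\diag(\bD,\mathbf{0})$ and $\bQ=\diag(\mathbf{0},\tD)$ be the
derivatives of $\bL$ in $a$ and $b$, and write $j'=N+j$. In the canonical basis,
$\partial_{ij}\bL=\mathbf{e}_i\mathbf{e}_{j'}^T$ and
$\bar\partial_{ij}\bL=-\mathbf{e}_{j'}\mathbf{e}_i^T$. The rules
$\partial\log\det\bL=\tr(\bH\,\partial\bL)$ and
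$\partial\bH=-\bH(\partial\bL)\bH$ give
\begin{gather}
nf_a=\tr\bH\bP=\sum_id_iH_{ii},\qquad
nf_b=\tr\bH\bQ=\sum_j\tilde d_jH_{j'j'},\label{eq-fa}\\
n\,\partial_{ij}f=H_{j'i},\qquad n\,\bar\partial_{ij}f=-H_{ij'},\qquad
n\,\bar\partial_{ij}\partial_{ij}f=H_{ii}H_{j'j'}.\label{eq-fz}
\end{gather}
Multiplying the last equality by $d_i\tilde d_j/n^2$ and summing gives
$\Delta f=f_af_b$. Moreover,
\[
f_{ab}=-\frac1n\tr\bH\bQ\bH\bP
=-\frac1n\sum_{i,j}d_i\tilde d_j\,H_{ij'}H_{j'i}=\Gamma(nf).
\]

For the second part, note that $\bH_a=-\bH\bP\bH$ and $\bH_b=-\bH\bQ\bH$. By
\eqref{eq-H}, $\bH$ and its derivatives in $(a,b)$ of orders $1$ and $2$ have
spectral norm at most $K$. Since $N+n\le Kn$, the first claim follows from
\eqref{eq-fa}. Now let $g$ be a derivative of $f$ in $(a,b)$ of order $1$ or $2$,
and let $\mathbf{C}$ be the same derivative of $\bH$. By \eqref{eq-fz},
$\partial_{ij}g=C_{j'i}/n$, so
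\[
\Gamma(g)\le\frac{K}{n^3}\tr\mathbf{C}\mathbf{C}^*
\le\frac{K(N+n)}{n^3}\|\mathbf{C}\|^2\le\frac{K}{n^2}.
\]
\end{IEEEproof}

\subsection{Gaussian interpolation}

Let $g(t,\bZ,a,b)$ be a function on
$[0,\rho]\times\CC^{N\times n}\times[0,\infty)^2$. We evaluate it along the
random path
\[
\xi_t=\Big(t,\ \sqrt{t/n}\,\bY,\ (\rho-t)\tilde\delta,\ (\rho-t)\delta\Big),
\qquad 0\le t\le\rho,
\]
and write $\EE_t[g]=\EE\,g(\xi_t)$. The starting point $\xi_0$ is deterministic,
and $nf(\xi_\rho)=I_n(\rho)$. The path is associated with the constant
coefficient operator
\[
\cL=\partial_t-\tilde\delta\,\partial_a-\delta\,\partial_b+\Delta .
\]
For real $g$ and smooth $\varphi:\RR\to\CC$, the chain rule reads
\begin{equation}\label{eq-chain}
\cL\varphi(g)=\varphi'(g)\,\cL g+\varphi''(g)\,\Gamma(g).
\end{equation}

\begin{lemma}\label{lem-interp}
If $g$ is of class $\mathcal{C}^2$ and its first and second derivatives are
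bounded (by constants that may depend on $n$), then
\[
\EE_s[g]=g(\xi_0)+\int_0^s\EE_t[\cL g]\,dt,\qquad 0\le s\le\rho .
\]
\end{lemma}

\begin{IEEEproof}
For $z\sim\mathcal{CN}(0,\tau)$ and a bounded $\mathcal{C}^1$ function $h$ with
bounded derivatives, integration by parts gives
$\EE[z\,h(z)]=\tau\,\EE[\bar\partial h(z)]$ and
$\EE[\bar z\,h(z)]=\tau\,\EE[\partial h(z)]$. The entries of $\sqrt{t/n}\,\bY$
are independent with variances $t\,d_i\tilde d_j/n$. Hence, for $0<t<\rho$,
\[
\frac{d}{dt}\EE_t[g]
=\EE_t\big[\partial_tg-\tilde\delta g_a-\delta g_b\big]
+\frac1{2t}\sum_{i,j}\EE_t\big[Z_{ij}\,\partial_{ij}g
+\overline{Z_{ij}}\,\bar\partial_{ij}g\big]
=\EE_t[\cL g].
\]
Differentiation under the expectation, and the continuity of $\EE_t[g]$ and
$\EE_t[\cL g]$ on $[0,\rho]$, follow by dominated convergence.
\end{IEEEproof}

Every derivative of $f$ of positive order, in any of its variables, is a
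polynomial in the entries of $\bH$, and is bounded by \eqref{eq-H}. For this
reason Lemma \ref{lem-interp} applies to all the functions considered below.

\subsection{Approximation of the gradient and of the Hessian}

Introduce
\[
p=f_a-\delta,\qquad q=f_b-\tilde\delta,\qquad
\bS=\begin{bmatrix}f_{aa}&f_{ab}\\f_{ab}&f_{bb}\end{bmatrix},\qquad
\bJ=\begin{bmatrix}0&1\\1&0\end{bmatrix}.
\]
The first identity in \eqref{eq-identities} says that
$\cL f=f_af_b-\tilde\delta f_a-\delta f_b$, that is,
\begin{equation}\label{eq-Lf}
\cL f=pq-\delta\tilde\delta .
\end{equation}
We shall compare $\bS$ with the deterministic matrix
\begin{equation}\label{eq-M}
\bM(t)=-\begin{bmatrix}1/\gamma&t\\t&1/\tilde\gamma\end{bmatrix}^{-1}
=\frac{1}{1-t^2\gamma\tilde\gamma}
\begin{bmatrix}-\gamma&t\gamma\tilde\gamma\\
t\gamma\tilde\gamma&-\tilde\gamma\end{bmatrix},\qquad 0\le t\le\rho .
\end{equation}
The first expression shows that $\bM$ solves the Riccati equation
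$\bM'=\bM\bJ\bM$. The second one and Proposition \ref{prop-fixed} show that
$\|\bM(t)\|\le K$.

\begin{proposition}\label{prop-main}
Let $\bw\in\RR^6$ be the vector made of $p$, $q$ and the four entries of
$\bS-\bM$, and let $|\bw|$ be its Euclidean norm. Then
$\EE_t\big[|\bw|^2\big]\le K/n^2$ for all $t\in[0,\rho]$. In particular,
\begin{equation}\label{eq-main}
\EE_t\big[\,|npq|\,\big]\le\frac Kn,\qquad
\EE_t\big[\,|f_{ab}-M_{12}|\,\big]\le\frac Kn .
\end{equation}
\end{proposition}

\begin{IEEEproof}
At $\xi_0$ we have $\bZ=\mathbf{0}$ and $\bH=\diag(\bT,\tT)$. By \eqref{eq-fa}
and \eqref{eq-system}, $p=q=0$ at this point. Differentiating \eqref{eq-fa} once
more gives $\bS=\diag(-\gamma,-\tilde\gamma)=\bM(0)$ there. Thus
$\bw(\xi_0)=\mathbf{0}$.

Since $\cL$ commutes with $\partial_a$ and $\partial_b$, we may differentiate
\eqref{eq-Lf} once and twice in $(a,b)$. This gives
\[
\cL p=p\,f_{ab}+q\,f_{aa},\qquad
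\cL q=p\,f_{bb}+q\,f_{ab},\qquad
\cL\bS=\bS\bJ\bS+p\,\bS_b+q\,\bS_a .
\]
Subtracting $\cL\bM=\bM\bJ\bM$ from the last equation, we get
\[
\cL(\bS-\bM)=(\bS-\bM)\bJ\bS+\bM\bJ(\bS-\bM)+p\,\bS_b+q\,\bS_a .
\]
These equations are linear in $\bw$. Their coefficients are bounded by $K$, by
Lemma \ref{lem-diff} and the bound on $\bM$, so $|\cL\bw|\le K|\bw|$. Lemma
\ref{lem-diff} also gives $\Gamma(w_k)\le K/n^2$ for each component $w_k$, since
$\delta$, $\tilde\delta$ and $\bM$ do not depend on $\bZ$. By \eqref{eq-chain},
\[
\cL|\bw|^2=2\sum_{k=1}^6\big(w_k\,\cL w_k+\Gamma(w_k)\big)
\le K|\bw|^2+\frac{K}{n^2}.
\]
By Lemma \ref{lem-interp}, the function $y(t)=\EE_t[|\bw|^2]$ satisfies $y(0)=0$
and $y'\le K(y+n^{-2})$. Gronwall's lemma yields $y(t)\le(e^{K\rho}-1)/n^2$.
Finally, \eqref{eq-main} follows from $|pq|\le|\bw|^2$ and from the
Cauchy--Schwarz inequality.
\end{IEEEproof}

\section{First Order Analysis: Proof of Theorem \ref{th-mean}}
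\label{sec-first}

Consider the real function
\[
U(t,\bZ,a,b)=nf(\bZ,a,b)-n(\rho-t)\delta\tilde\delta-V_n(\rho).
\]
The definitions of $V_n$ and $I_n$, together with \eqref{eq-Lf} and
\eqref{eq-identities}, give
\begin{equation}\label{eq-U}
U(\xi_0)=0,\qquad U(\xi_\rho)=I_n(\rho)-V_n(\rho),\qquad
\cL U=npq,\qquad \Gamma(U)=f_{ab}.
\end{equation}
Lemma \ref{lem-interp} therefore yields the exact formula
\[
\EE I_n(\rho)-V_n(\rho)=\int_0^\rho\EE_t[npq]\,dt .
\]
By \eqref{eq-main}, the right hand side is at most $K/n$ in absolute value. This
proves Theorem \ref{th-mean}.

\section{Second Order Analysis: Proof of Theorem \ref{th-clt}}
\label{sec-second}

By \eqref{eq-M}, the variance that remains to be accumulated after time $t$ is
\[
v(t)=\int_t^\rho2M_{12}(s)\,ds
=\log\frac{1-t^2\gamma\tilde\gamma}{1-\rho^2\gamma\tilde\gamma}\ \ge0 .
\]
Thus $v(0)=\sigma_n^2(\rho)$ and $v(\rho)=0$. Fix $u\in\RR$ and let
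$g=\exp\big(\ii uU-\frac{u^2}{2}v(t)\big)$, so that $|g|\le1$. By
\eqref{eq-chain} and \eqref{eq-U},
\[
\cL g=\big(\ii u\,npq-u^2(f_{ab}-M_{12})\big)\,g .
\]
Lemma \ref{lem-interp} and \eqref{eq-main} now give
\[
\Big|\EE e^{\ii u(I_n(\rho)-V_n(\rho))}-e^{-u^2\sigma_n^2(\rho)/2}\Big|
=\big|\EE_\rho[g]-g(\xi_0)\big|
\le\int_0^\rho\EE_t\big[|\cL g|\big]\,dt\le\frac{K(|u|+u^2)}{n},
\]
which is \eqref{eq-char}. By Proposition \ref{prop-fixed},
$\sigma_n^2(\rho)\ge\rho^2\gamma\tilde\gamma$ is bounded away from zero.
Replacing $u$ by $u/\sigma_n(\rho)$ in \eqref{eq-char}, we see that the
characteristic function of $(I_n(\rho)-V_n(\rho))/\sigma_n(\rho)$ tends to
$e^{-u^2/2}$ for every $u$. L\'evy's continuity theorem completes the proof of
Theorem \ref{th-clt}.

\begin{remark}[Rate of convergence]
The same computation shows that the Wasserstein distance between the law of
$I_n(\rho)$ and $\mathcal{N}(V_n(\rho),\sigma_n^2(\rho))$ is $\mathcal{O}(1/n)$.
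Let $\varphi$ be $1$-Lipschitz. By mollification, we may assume that its
derivatives of all positive orders are bounded. With $\zeta\sim\mathcal{N}(0,1)$,
put $\Phi(t,x)=\EE\varphi(x+\sqrt{v(t)}\,\zeta)$. Then
$\partial_t\Phi=-M_{12}\Phi_{xx}$ and $|\Phi_x|\le1$, and integration by parts in
$\zeta$ gives $|\Phi_{xx}|\le v(t)^{-1/2}$ for $t<\rho$. For $g=\Phi(t,U)$ we have
$\cL g=\Phi_x\,npq+\Phi_{xx}(f_{ab}-M_{12})$. Since
$v(t)\ge\gamma\tilde\gamma(\rho^2-t^2)$, Lemma \ref{lem-interp} and
\eqref{eq-main} yield
\[
\big|\EE\varphi\big(I_n(\rho)-V_n(\rho)\big)
-\EE\varphi\big(\sigma_n(\rho)\zeta\big)\big|
\le\frac Kn\int_0^\rho\big(1+v(t)^{-1/2}\big)\,dt
\le\frac Kn\Big(\rho+\frac{\pi}{2\sqrt{\gamma\tilde\gamma}}\Big),
\]
and $\gamma\tilde\gamma$ is bounded away from zero.
\end{remark}

\appendix[Proof of Proposition \ref{prop-fixed}]

\subsubsection*{Existence}
For $x\ge0$, let $\phi(x)=\frac1n\tr\bD(\bI_N+\rho x\bD)^{-1}$ and
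$\tilde\phi(x)=\frac1n\tr\tD(\bI_n+\rho x\tD)^{-1}$. These functions are smooth,
and by \textbf{(A1)} and \textbf{(A2)} they satisfy
$0<\phi\le\bar c\,d_{\max}$ and $0<\tilde\phi\le\tilde d_{\max}$. The positive
solutions of \eqref{eq-system} are the pairs $(\delta,\tilde\phi(\delta))$, where
$\delta$ is a zero of $h(x)=\phi(\tilde\phi(x))-x$. Since $h(0)>0$ and
$h(x)\to-\infty$ as $x\to\infty$, such a zero exists.

\subsubsection*{Upper bounds}
Take any positive solution. Clearly $0<\gamma\le\bar c\,d_{\max}^2$ and
$0<\tilde\gamma\le\tilde d_{\max}^2$. Because $\rho\tilde\delta d_i\le\kappa$, the
diagonal entries of $\rho\tilde\delta\bD\bT$ are at most $\kappa/(1+\kappa)$.
Those of $\rho\delta\tD\tT$ are at most $1$. Multiplying by $\bD\bT$ and by
$\tD\tT$ respectively and taking traces, we obtain
\[
\rho\tilde\delta\gamma\le\frac{\kappa}{1+\kappa}\,\delta,
\qquad \rho\delta\tilde\gamma\le\tilde\delta .
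\]
The product of these inequalities gives
$\rho^2\gamma\tilde\gamma\le\kappa/(1+\kappa)$.

\subsubsection*{Uniqueness}
At any solution, $\phi'(\tilde\delta)=-\rho\gamma$ and
$\tilde\phi'(\delta)=-\rho\tilde\gamma$, so
$h'(\delta)=\rho^2\gamma\tilde\gamma-1<0$. The zeros of $h$ are therefore
isolated, and $h$ passes from positive to negative values at each of them. This
cannot happen at two consecutive zeros, so there is only one.

\subsubsection*{Lower bound}
From $\rho\tilde\delta d_i\le\kappa$ and $\rho\delta\tilde d_j\le\bar c\kappa$ we
get
\[
\delta\ge\frac{\frac1n\tr\bD}{1+\kappa},\qquad
\tilde\delta\ge\frac{\frac1n\tr\tD}{1+\bar c\kappa}.
\]
The Cauchy--Schwarz inequality gives $\gamma\ge\delta^2/\bar c$ and
$\tilde\gamma\ge\tilde\delta^2$. Hence $\inf_n\gamma\tilde\gamma>0$ by
\textbf{(A2)}.

\end{document}
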